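\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\V{\bigvee}
\newcommand\Max{\operatorname{Max}}
\newcommand\topology{\operatorname{\Omega}}
\newcommand\ipi{\mathcal I}
\newcommand\norm[1]{\|#1\|}
\newcommand\sections{\mathit{\Gamma}}

\begin{document}

\title{Quantale maps from Fell bundles\\ via approximate units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Resende's theorem that a saturated upper semicontinuous Fell bundle on an \'etale groupoid $G$, with $G_0$ locally compact Hausdorff, together with a compatible completion $A$ of its convolution algebra, determines a map of involutive quantales $p:\Max A\to\topology(G)$, and that $p$ is a surjection exactly when the bundle has no zero fibers. Preservation of joins, preservation of products, and the failure of surjectivity for degenerate bundles are three instances of one inclusion, which we obtain by applying Dini's argument to an approximate unit. This replaces both the gluing of sections and the use of join-completions of pseudogroups.
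\end{abstract}

\section{Introduction}

The open sets of an \'etale groupoid $G$ form an involutive quantale $\topology(G)$ \cite{Re07}, and the closed linear subspaces of a C*-algebra $A$ form another one, $\Max A$. In~\cite{Re18} Resende connected the two by means of Fell bundles. His main theorem \cite[Theorem~3.12]{Re18} says that if $A$ is a compatible completion for a saturated Fell bundle on $G$, then the spaces of sections over local bisections assemble into a map of quantales $p:\Max A\to\topology(G)$. The rest of that paper is largely a study of $p$, and the notion of localizability which it introduces has since been investigated by analytic methods~\cite{BK}.

The proof in~\cite{Re18} has three stages. A partition of unity decomposes sections along an open cover (Lemma~3.4 there). A second partition of unity glues local approximations by sums of products, which gives multiplicativity on local bisections (Lemma~3.11). Finally, the resulting homomorphism is extended to all open sets by the universal property of the join-completion of a pseudogroup~\cite{Re07}. Closely related is the passage from Fell bundles on groupoids to Fell bundles on inverse semigroups; see \cite[Example~2.11]{BE12}, \cite[Section~6]{BM17} and \cite[Section~7]{KM21}. The shortest argument we can assemble from the literature avoids the third stage but retains the first two: it uses the decomposition of sections \cite{KhSk02} for joins, and the fiberwise density criterion for Banach bundles \cite[\S II.14]{FD} for products. That criterion is again proved by gluing, as in the recent account \cite[Section~2]{BHM}.

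Our purpose is to replace all three stages by one inclusion. Writing $A_V$ for the subspace of $A$ attached to an open set $V$, it reads
\[
A_W\subset\V_\alpha A_{WT_\alpha^{-1}}\,A_{T_\alpha}
\]
whenever $W$ and the $T_\alpha$ are local bisections such that the domains of the $T_\alpha$ cover the domain of $W$. For $T_\alpha\subset W$ this is preservation of joins, and for $W=UV$ and a single $T=V$ it is preservation of products. To prove it we do not have to construct approximating sections. We multiply by an approximate unit of the ideal $\V_\alpha A_{T_\alpha}^*A_{T_\alpha}$, and the error is controlled by a decreasing net of upper semicontinuous functions.

\paragraph{Overview.}
In section~\ref{sec:prelim} we recall the definitions and their immediate consequences. Besides elementary C*-algebra theory, the only result we import is the existence of continuous sections of Banach bundles, which~\cite{Re18} also takes from the literature.

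Section~\ref{sec:maps} contains the proof (Theorem~\ref{thm:main}). Its analytic part is Lemma~\ref{lem:dini}, a fiberwise version of the approximate unit argument by which Resende shows that $\Max A$ is stably Gelfand \cite[Theorem~2.1]{Re18}. The lemma is a form of the classical principle that closed ideals of section algebras are determined by their fibers (cf.\ \cite[\S10.4]{Dix}), and the use of Dini's theorem on monotone nets in C*-algebras is also classical. What we contribute is the reduction of the whole theorem to this one step.

In section~\ref{sec:further} we note two further uses of the lemma. An appendix, independent of the main proof, treats the characterization of reduced C*-algebras given in~\cite{Re18}.

\section{Preliminaries}\label{sec:prelim}

This section fixes terminology, which follows~\cite{Re18}, and records what can be read off from the definitions.

\subsection{Quantales, groupoids, and bundles}

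\paragraph{Quantales.}
An \emph{involutive quantale} is a complete lattice with an associative multiplication and a semigroup involution, both of which preserve joins in each variable. A \emph{map} $p:Q\to X$ is a function $p^*:X\to Q$ that preserves joins, products and the involution. It is a \emph{surjection} if $p^*$ is injective. In the quantale $\Max A$ of closed linear subspaces of a C*-algebra $A$, joins are closed linear spans of unions, $MN$ is the closed linear span of the products $mn$ with $m\in M$ and $n\in N$, and the involution is pointwise.

\paragraph{Groupoids.}
Throughout, $G$ is an \'etale groupoid with domain map $d$ and locally compact Hausdorff unit space $G_0$. We do not assume that $G$ is Hausdorff or second countable. Its topology $\topology(G)$ is an involutive quantale under pointwise products and inverses, with unit $G_0$. A \emph{local bisection} is an open set $U$ such that $U^{-1}U\subset G_0$ and $UU^{-1}\subset G_0$; then $U^{-1}U=d(U)$. The set $\ipi(G)$ of local bisections is a basis of the topology, and it is closed under products, inverses and passage to open subsets. Each local bisection is locally compact Hausdorff.

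\paragraph{Fell bundles.}
A \emph{Fell bundle} $\pi:E\to G$ is an upper semicontinuous Banach bundle with a continuous associative multiplication, bilinear on fibers $E_g\times E_h\to E_{gh}$, and a continuous involution, conjugate linear on fibers $E_g\to E_{g^{-1}}$, such that
\[
(ef)^*=f^*e^*\;,\quad \norm{ef}\le\norm e\norm f\;,\quad \norm{e^*e}=\norm e^2=\norm{e^*}^2\;,
\]
and $e^*e\ge0$ in the C*-algebra $E_{d(g)}$ for $e\in E_g$ (see~\cite{BE12}). It is \emph{saturated} if the products of elements of $E_g$ and $E_h$ span a dense subspace of $E_{gh}$ for all composable $g,h$. It is \emph{nondegenerate} if no fiber is zero.

For $U\in\ipi(G)$, let $C_c(U,E)$ be the space of sections $s:G\to E$ which are continuous on $U$ and vanish outside a compact subset of $U$. The theorem of Douady, dal Soglio-H\'erault and Hofmann (\cite[Appendix~C]{FD}, \cite{Hof}) states that every point of an upper semicontinuous Banach bundle over a locally compact Hausdorff space lies on a continuous section. Multiplying by a bump function we get
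\begin{equation}\label{eq:enough}
\{s(g)\mid s\in C_c(U,E)\}=E_g\qquad\text{for all }g\in U\;.
\end{equation}

\paragraph{Compatible completions.}
The \emph{convolution algebra} $\sections_c(G,E)$ is the linear span of the spaces $C_c(U,E)$, with the operations
\[
st(g)=\sum_{g=hk}s(h)t(k)\;,\qquad s^*(g)=s(g^{-1})^*\;.
\]
For $U,V\in\ipi(G)$, each $g\in UV$ has a unique factorization $g=hk$ with $h\in U$ and $k\in V$, and it depends continuously on $g$. Also, products of compact sets are compact because $G_0$ is Hausdorff. So the operations restrict to
\begin{equation}\label{eq:graded}
C_c(U,E)\times C_c(V,E)\to C_c(UV,E)\;,\qquad C_c(U,E)\to C_c(U^{-1},E)\;.
\end{equation}
A \emph{compatible completion} $A$ is the completion of $\sections_c(G,E)$ in a C*-norm which dominates the supremum norm and agrees with it on each $C_c(U,E)$. Evaluation at $g\in G$ therefore extends to a linear contraction $A\to E_g$, which we write $a\mapsto a(g)$. We do not assume that $a$ is determined by its values. For $M\subset A$ we put $M(g)=\{a(g)\mid a\in M\}$.

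\subsection{The subspace of an open set}

From now on $\pi:E\to G$ is a Fell bundle and $A$ is a compatible completion. For $V\in\topology(G)$ define
\[
A_V=\V\bigl\{\overline{C_c(U,E)}\mid U\in\ipi(G),\ U\subset V\bigr\}\in\Max A\;,
\]
and write $B=A_{G_0}$. The assignment $V\mapsto A_V$ is monotone, and \eqref{eq:graded} and \eqref{eq:enough} give, for all open sets $U$ and $V$,
\begin{gather}
A_V^*=A_{V^{-1}}\;,\qquad A_UA_V\subset A_{UV}\;,\label{eq:lax}\\
A_V(g)=E_g\ \text{ if }g\in V\;,\qquad A_V(g)=\{0\}\ \text{ if }g\notin V\;.\label{eq:values}
\end{gather}

\begin{lemma}\label{lem:basic}
The following properties hold:
\begin{enumerate}
\item\label{b1} If $U\in\ipi(G)$ then $A_U=\overline{C_c(U,E)}$, and $(a^*a')(d(g))=a(g)^*a'(g)$ for all $a,a'\in A_U$ and $g\in U$.
\item\label{b2} $B$ is a sub-C*-algebra of $A$, on which evaluation at each $x\in G_0$ is a $*$-homomorphism. For $b\in B$ we have $\norm b=\sup_{x\in G_0}\norm{b(x)}$, and the set $\{x\in G_0\mid\norm{b(x)}\ge\varepsilon\}$ is compact for each $\varepsilon>0$.
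\end{enumerate}
\end{lemma}

\begin{proof}
Let $U'\subset U$ be open, and let $s\in C_c(U',E)$ vanish outside the compact set $K\subset U'$. Since $U$ is Hausdorff, $U'$ and $U\setminus K$ form an open cover of $U$, and $s$ is continuous on both. Hence $s\in C_c(U,E)$, and so $A_U=\overline{C_c(U,E)}$. The formula in \eqref{b1} holds on $C_c(U,E)$, where the convolution sum has a single term, and it extends by continuity.

In particular $B$ is the closure of $C_c(G_0,E)$, whose operations are pointwise and whose norm is the supremum norm. For $b\in B$ the function $x\mapsto\norm{b(x)}$ is thus a uniform limit of compactly supported upper semicontinuous functions. So it is upper semicontinuous and vanishes at infinity, and its supremum is $\norm b$. This proves \eqref{b2}.
\end{proof}

\section{Saturated Fell bundles and maps}\label{sec:maps}

We shall use two elementary facts \cite[\S3.1]{Mur}: every C*-algebra has an approximate unit which is an increasing net of positive contractions, and $*$-homomorphisms of C*-algebras have closed range. In particular, $I(x)$ is a closed subspace of $E_x$ for every sub-C*-algebra $I\subset B$ and every $x\in G_0$.

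\begin{lemma}\label{lem:dini}
Let $I\subset B$ be a sub-C*-algebra, and let $a\in A$ be such that $a^*a\in B$ and $(a^*a)(x)\in I(x)$ for all $x\in G_0$. Then $a\in\overline{aI}$.
\end{lemma}

\begin{proof}
Let $b=a^*a$, and let $(u_\lambda)$ be an increasing approximate unit of $I$. The elements $b_\lambda=b(1-u_\lambda)b$, where $1$ is the unit of the unitization, form a decreasing net of positive elements of $B$. Given $x\in G_0$, choose $c\in I$ with $c(x)=b(x)$. Then $b_\lambda(x)=(c^2-cu_\lambda c)(x)\to0$.

Hence, for each $\varepsilon>0$, the compact sets $\{x\in G_0\mid\norm{b_\lambda(x)}\ge\varepsilon\}$ decrease and have empty intersection, so they are eventually empty. Therefore $\norm{b_\lambda}\to0$. Since $0\le1-u_\lambda\le1$, we obtain
\[
\norm{a-au_\lambda}^4=\norm{(1-u_\lambda)b(1-u_\lambda)}^2\le\norm{b(1-u_\lambda)^2b}\le\norm{b_\lambda}\to0\;.\qedhere
\]
\end{proof}

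\begin{lemma}\label{lem:cover}
Assume that $\pi$ is saturated. Let $W\in\ipi(G)$, and let $(T_\alpha)$ be a family in $\ipi(G)$ such that each $x\in d(W)$ with $E_x\neq\{0\}$ lies in some $d(T_\alpha)$. Then
\[
A_W\subset\V_\alpha A_{WT_\alpha^{-1}}\,A_{T_\alpha}\;.
\]
\end{lemma}

\begin{proof}
Let $I=\V_\alpha A_{T_\alpha}^*A_{T_\alpha}$. This is self-adjoint, and by \eqref{eq:lax} we have $IB\subset I\subset B$, so $I$ is a sub-C*-algebra of $B$. If $k\in T_\alpha$ then, by \eqref{eq:values} and Lemma~\ref{lem:basic}\eqref{b1}, $I(d(k))$ contains $e^*f$ for all $e,f\in E_k$. By saturation it follows that $I(x)=E_x$ for all $x\in d(W)$.

For $a\in A_W$ the element $a^*a\in A_{d(W)}\subset B$ vanishes outside $d(W)$, so Lemma~\ref{lem:dini} applies. Together with \eqref{eq:lax} it gives
\[
A_W\subset A_WI=\V_\alpha A_WA_{T_\alpha}^*A_{T_\alpha}\subset\V_\alpha A_{WT_\alpha^{-1}}\,A_{T_\alpha}\;.\qedhere
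\]
\end{proof}

\begin{theorem}[{\cite[Theorem~3.12]{Re18}}]\label{thm:main}
For every saturated Fell bundle $\pi:E\to G$ and every compatible completion $A$, exactly one map of involutive quantales $p:\Max A\to\topology(G)$ satisfies $p^*(U)=\overline{C_c(U,E)}$ for all $U\in\ipi(G)$. Whenever an open set $V$ is the union of local bisections $U_\alpha$, we have $p^*(V)=\V_\alpha\overline{C_c(U_\alpha,E)}$. The map $p$ is a surjection if and only if $\pi$ is nondegenerate.
\end{theorem}

\begin{proof}
Put $p^*(V)=A_V$. This has the required values on $\ipi(G)$ by Lemma~\ref{lem:basic}\eqref{b1}, and it preserves the involution by \eqref{eq:lax}.

\emph{Joins.} Let $V=\bigcup_\alpha V_\alpha$ with each $V_\alpha$ open, and let $W\subset V$ be a local bisection. Apply Lemma~\ref{lem:cover} with $T_\alpha=W\cap V_\alpha$. Since $WT_\alpha^{-1}\subset G_0$, we get
\[
A_W\subset\V_\alpha A_{G_0}A_{T_\alpha}\subset\V_\alpha A_{V_\alpha}\;.
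\]
Thus $A_V\subset\V_\alpha A_{V_\alpha}$, and the converse inclusion is monotonicity. Since $\ipi(G)$ is a basis, this also yields the formula for $p^*(V)$, and any map as in the statement must be given by that formula.

\emph{Products.} Both $A_{UV}$ and $A_UA_V$ now preserve joins in $U$ and in $V$, so we may assume that $U,V\in\ipi(G)$. Since $d(UV)\subset d(V)$, Lemma~\ref{lem:cover} applies with $W=UV$ and the single set $T=V$:
\[
A_{UV}\subset A_{UVV^{-1}}A_V\subset A_UA_V\;.
\]
The converse inclusion is \eqref{eq:lax}.

\emph{Surjectivity.} If $\pi$ is nondegenerate then $V=\{g\in G\mid A_V(g)\neq\{0\}\}$ by \eqref{eq:values}, so $p^*$ is injective. Suppose instead that $E_g=\{0\}$ for some $g$, and let $x=g^{-1}g$. Then $E_x=\{0\}$ by saturation. Lemma~\ref{lem:cover}, with $W=G_0$ and the single set $T=G_0\setminus\{x\}$, gives $A_{G_0}\subset A_TA_T\subset A_T$. So $p^*(G_0)=p^*(T)$, and $p^*$ is not injective.
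\end{proof}

\section{Further uses of approximate units}\label{sec:further}

Lemma~\ref{lem:dini} does not require saturation, and it accounts for two other arguments in~\cite{Re18}.

\paragraph{Stably Gelfand quantales.}
Regard a C*-algebra $A$ as a Fell bundle over a point, and let $M\in\Max A$ satisfy $M^*MM^*M\subset M^*M$. The lemma with $I=M^*M$ gives $M\subset MM^*M$. This is \cite[Theorem~2.1]{Re18}, and in this case our argument is essentially the original one.

\paragraph{Submodules.}
The same choice of $I$ over a general groupoid gives the fiberwise density criterion on local bisections.

\begin{corollary}\label{cor:dense}
Let $W\in\ipi(G)$, and let $M\in\Max A$ satisfy $BM\subset M\subset A_W$. If $M(g)$ is dense in $E_g$ for all $g\in W$, then $M=A_W$.
\end{corollary}

\begin{proof}
We have $MM^*\subset B$, so $MM^*M\subset M$, and $I=M^*M$ is a sub-C*-algebra of $B$. Let $a\in A_W$. For $g\in W$, density and Lemma~\ref{lem:basic}\eqref{b1} give $(a^*a)(d(g))=a(g)^*a(g)\in I(d(g))$. Outside $d(W)$ the element $a^*a$ vanishes. So Lemma~\ref{lem:dini} yields $a\in A_WM^*M\subset BM\subset M$.
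\end{proof}

For a line bundle the density hypothesis says only that $M(g)\neq\{0\}$ for all $g\in W$. In this form the corollary is the analytic step in the reconstruction of $G$ from $B$ in \cite[Theorem~6.8]{Re18}, now obtained without local trivializations.

\appendix

\section{Reduced C*-algebras}

For completeness we prove the characterization of reduced C*-algebras in \cite[Theorem~3.10]{Re18}, without its Hausdorff, continuity, countability or saturation assumptions. The argument is the usual one for regular representations (cf.\ \cite{Kum98,KM21}), and no novelty is claimed for it.

For $x\in G_0$ let $G_x=d^{-1}(\{x\})$. By \eqref{eq:enough}, the restrictions to $G_x$ of the elements of $\sections_c(G,E)$ are exactly the finitely supported sections over $G_x$. They are dense in the Hilbert $E_x$-module $\bigoplus_{g\in G_x}E_g$, and their inner product is $\langle t,t'\rangle=(t^*t')(x)$. Left convolution defines a $*$-representation $\rho_x$ on this module, and the \emph{reduced norm} is $\norm s_r=\sup_x\norm{\rho_x(s)}$.

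\begin{theorem}
The elements of a compatible completion $A$ are determined by their values if and only if the norm of $A$ restricts to the reduced norm on $\sections_c(G,E)$.
\end{theorem}

\begin{proof}
We have $(s^*s)(x)\ge0$ for all $s\in\sections_c(G,E)$, so evaluation at $x$ is a positive map on $A$. Hence $(t^*s^*st)(x)\le\norm s^2(t^*t)(x)$, and $\rho=\bigoplus_x\rho_x$ extends to a $*$-homomorphism on $A$.

Let $a\in A$, $U\in\ipi(G)$ and $t\in C_c(U,E)$. By continuity in $a$, the component of $\rho_x(a)t$ at $g\in G_x$ is $a(gk^{-1})t(k)$ if $U\cap G_x=\{k\}$, and it is zero if $U\cap G_x=\emptyset$. So $\rho(a)=0$ if all the values of $a$ vanish. Conversely, let $\rho(a)=0$ and $g\in G_x$. Taking $U=G_0$ and $t(x)=a(g)^*a(g)$, we get $a(g)a(g)^*a(g)=0$, and thus $a(g)=0$.

The values therefore determine the elements of $A$ precisely when $\rho$ is injective, which is to say isometric.
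\end{proof}

\begin{thebibliography}{99}

\bibitem{BE12} A. Buss and R. Exel, \emph{Fell bundles over inverse semigroups and twisted \'etale groupoids}, J. Operator Theory \textbf{67} (2012), 153--205.

\bibitem{BHM} A. Buss, R. Holkar, and R. Meyer, \emph{A universal property for groupoid C*-algebras. II. Fell bundles}, 2026, arXiv:2604.04397.

\bibitem{BK} A. Buss and P. Karmakar, \emph{Rapid decay and localizability for Fell bundles over \'etale groupoids}, 2026, arXiv:2604.23907.

\bibitem{BM17} A. Buss and R. Meyer, \emph{Inverse semigroup actions on groupoids}, Rocky Mountain J. Math. \textbf{47} (2017), 53--159.

\bibitem{Dix} J. Dixmier, \emph{C*-algebras}, North-Holland, 1977.

\bibitem{FD} J. M. G. Fell and R. S. Doran, \emph{Representations of $*$-algebras, locally compact groups, and Banach $*$-algebraic bundles}, Vol.~1, Academic Press, 1988.

\bibitem{Hof} K. H. Hofmann, \emph{Bundles and sheaves are equivalent in the category of Banach spaces}, in: $K$-theory and operator algebras, Lecture Notes in Math. 575, Springer, 1977, 53--69.

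\bibitem{KhSk02} M. Khoshkam and G. Skandalis, \emph{Regular representation of groupoid C*-algebras and applications to inverse semigroups}, J. Reine Angew. Math. \textbf{546} (2002), 47--72.

\bibitem{Kum98} A. Kumjian, \emph{Fell bundles over groupoids}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1115--1125.

\bibitem{KM21} B. K. Kwa\'sniewski and R. Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. \textbf{26} (2021), 271--335.

\bibitem{Mur} G. J. Murphy, \emph{C*-algebras and operator theory}, Academic Press, 1990.

\bibitem{Re07} P. Resende, \emph{\'Etale groupoids and their quantales}, Adv. Math. \textbf{208} (2007), 147--209.

\bibitem{Re18} P. Resende, \emph{Quantales and Fell bundles}, Adv. Math. \textbf{325} (2018), 312--374. Numbering refers to arXiv:1701.08653.

\end{thebibliography}

\end{document}
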